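\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Lie}{{\mathcal L}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Creased balls and scalar curvature lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Lott's theorem that the failure of a lower
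scalar curvature bound is detected by a distance-decreasing map between small
balls. We also give a short proof of his theorem on the initial scalar
curvature measure of a Ricci flow, with one hypothesis removed.
\end{abstract}

\maketitle

\section{Introduction}

Write $R$ for scalar curvature and $H$ for mean curvature, with the sign that
makes $H$ positive on the boundary of a Euclidean ball. Extending work of
Llarull \cite{Llarull} and Goette-Semmelmann \cite{GS}, Lott proved a
comparison theorem for manifolds-with-boundary \cite{Lott1}. Here is a special
case, which we quote only for context.

\begin{theorem} \label{rigid}
Let $f : (N, \partial N) \rightarrow (M, \partial M)$ be a smooth
distance-nonincreasing spin map of nonzero degree between compact connected
Riemannian manifolds-with-boundary of equal even dimension. Assume that the
curvature operator of $M$ and the second fundamental form of $\partial M$ are
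nonnegative, and that $\chi(M) \neq 0$. If $R_N \ge f^* R_M$ and
$H_{\partial N} \ge (\partial f)^* H_{\partial M}$, where
$\partial f = f|_{\partial N}$, then both inequalities are equalities.
\end{theorem}

The main theorem of \cite{Lott2} goes in the opposite direction. Our purpose is
to give a simple proof of it, in the following form. A map is
\emph{distance-decreasing} if its Lipschitz constant is less than one.

\begin{theorem} \label{main}
Let $z$ be a point of a Riemannian manifold $Z$ of dimension $n \ge 2$, let
$U$ be a neighborhood of $z$, and let $K \in \R$ satisfy $R_z < n(n-1)K$.
Then one can find
\begin{enumerate}
\item a smoothly embedded closed $n$-ball $N \subset U$ with $z \in N$,
\item a smoothly embedded, strictly convex closed $n$-ball $M$ in the simply
connected $n$-manifold of constant curvature $K$,
\item a diffeomorphism $f : N \rightarrow M$ for which $f$ and $\partial f$
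are distance-decreasing and
$H_{\partial N} > (\partial f)^* H_{\partial M}$, and
\item constants $\delta, l > 0$ for which
$f(\exp_p(t \nu_{\partial N})) = \exp_{f(p)}((1-\delta) t \nu_{\partial M})$
whenever $p \in \partial N$ and $0 \le t < l$. Here $\nu_{\partial N}$ and
$\nu_{\partial M}$ denote the inward unit normals.
\end{enumerate}
\end{theorem}

This is slightly more than \cite[Theorem 1.2]{Lott2}, where $f$ is only
asserted to have nonzero degree, and strict convexity is only asserted for
$K \le 0$. The proof there builds on Gromov's construction of mean convex cubes
\cite[Section 4.9]{Gromov1}. It is an induction on dimension. Each step finds a
minimal hypersurface by perturbing a foliation, thickens it to a cylinder,
rounds and bends the edges, and then smooths by mean curvature flow.

Our proof stays in dimension $n$, has no corners, and solves no partial
differential equation. After rescaling, the difference of the two metrics is a
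small multiple of a tensor $h$ on $\R^n$, which we are free to change by a Lie
derivative of the Euclidean metric. We need a convex domain on which $h$ is
positive and on whose boundary the variation $H'(h)$ of mean curvature is
positive. On the round ball, the hypothesis on $R_z$ immediately gives $h > 0$
and $H'(h) + \frac12 \langle h, A \rangle > 0$, where $A$ is the second
fundamental form. To get rid of the term $\frac12 \langle h, A \rangle$, we
concentrate $A$ on thin creases, and make $h$ almost vanish in the direction
across each crease. This is done by one explicit formula, applied once for each
coordinate function.

Splitting a tensor into squares of $1$-forms, and removing them one at a time by
fast oscillations, is Nash's method \cite{Nash}. Oscillations have also been
used to change the scalar curvature of a metric, by Aliouane, Rifford and
Theilli\`ere; see \cite[Section 3]{Wan} for an account. The closest precedent
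that we know for the creases is an observation of Gromov
\cite[Section 2]{Gromov2}: replacing a sphere by a nearby rounded polytope can
substantially shrink the metric weighted by mean curvature.

The other principal result of \cite{Lott2} concerns Ricci flow. It too has a
short proof.

\begin{theorem} \label{flow}
Let $g(t)$, $0 < t \le T$, be a Ricci flow on a closed $n$-manifold $M$.
Assume that
\begin{enumerate}
\item $\Ric_{g(t)} \ge - \kappa g(t)$ for a constant $\kappa \ge 0$, and
\item $\int_0^T \int_M \left| R^2 - 2 |\Ric|^2 \right| \dvol_{g(t)} \, dt
< \infty$.
\end{enumerate}
Then the measures $R_{g(t)} \dvol_{g(t)}$ have a weak-$\star$ limit as
$t \rightarrow 0$.
\end{theorem}

In \cite[Theorem 1.3]{Lott2} it is also assumed that $t |\Rm_{g(t)}|$ is
bounded, so that the heat kernel estimate of \cite{BCW} applies. We keep Lott's
idea of evolving the test function by the backward heat equation, but replace
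the heat kernel estimate by a standard barrier, which needs only the Ricci
bound.

\section{Proof of Theorem \ref{main}}

Let $I$ denote the Euclidean metric on $\R^n$, which we use to identify vectors
with $1$-forms. Let $\Omega \subset \R^n$ be a compact domain with smooth
boundary $\Sigma$, outward unit normal $\nu$, second fundamental form $A$ and
mean curvature $H = \Tr A$. The letters $h$ and $S$ denote smooth symmetric
$2$-tensors on $\R^n$. We write $\langle h, S \rangle$ for the inner product of
their \emph{restrictions to $T\Sigma$}.

Let $H'_\Sigma(h)$ be the derivative, at $s = 0$, of the mean curvature of
$\Sigma$ in the metric $I + sh$. If $\{e_i\}$ is an orthonormal basis of
$T_x\Sigma$ then
\begin{equation} \label{var1}
H'_\Sigma(h) = \sum_i \Big( \tfrac12 (\partial_\nu h)(e_i,e_i) -
(\partial_{e_i} h)(e_i, \nu) \Big) + \tfrac12 h(\nu,\nu) H -
\langle h, A \rangle.
\end{equation}
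To see this, let $\rho$ be the signed Euclidean distance to $\Sigma$. The mean
curvature in a metric $g$ is $|d\rho|_g^{-1}$ times the $g$-trace of
$\Hess_g \rho$ over $T\Sigma$. The three terms in (\ref{var1}) come from varying
the Christoffel symbols, the factor $|d\rho|_g^{-1}$ and the trace.

If $X$ is a vector field with $X = X^T + \phi \nu$ along $\Sigma$, where $X^T$
is tangential, then $H'_\Sigma(\Lie_X I)$ is the variation of $H$ when $\Sigma$
moves with velocity $X$. So it is given by the usual formula
\begin{equation} \label{var2}
H'_\Sigma(\Lie_X I) = - \triangle_\Sigma \phi - |A|^2 \phi + dH(X^T).
\end{equation}

Call the pair $(\Omega, h)$ \emph{$S$-admissible} if
\begin{equation} \label{adm}
h > 0 \text{ on } \Omega, \qquad A > S \text{ on } T\Sigma, \qquad
H'_\Sigma(h) + \tfrac12 \langle h, S \rangle > 0 \text{ on } \Sigma.
\end{equation}
Our aim is to reach $S = 0$. The first lemma provides a starting point.

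\begin{lemma} \label{ball}
Let $h_0$ be a symmetric $2$-tensor whose coefficients are homogeneous quadratic
polynomials. Suppose that $h_0(x, \cdot) = 0$ and $\Tr h_0 = Q(x,x)$ at each
$x \in \R^n$, where $Q$ is a quadratic form with $\Tr Q > 0$. Let $\Omega$ be
the closed unit ball. Then there are a linear vector field $X$ and a number
$\lambda \in (0,1)$ so that $(\Omega, h_0 + \Lie_X I)$ is
$\lambda I$-admissible.
\end{lemma}
\begin{proof}
On the unit sphere, $\nu = x$ and $A = I$. Homogeneity gives
$\partial_\nu h_0 = 2 h_0$, and differentiating $h_0(x, \cdot) = 0$ gives
$(\partial_{e_i} h_0)(e_i, \nu) = - h_0(e_i, e_i)$. Hence by (\ref{var1}), for
any constant symmetric tensor $C$,
\begin{align*}
H'_\Sigma(h_0) + \tfrac12 \langle h_0, I \rangle & = \tfrac32 Q(x,x), \\
H'_\Sigma(C) + \tfrac12 \langle C, I \rangle & =
\tfrac12 \big( n C(x,x) - \Tr C \big).
\end{align*}
Take $C = LI - \frac3n Q$, with $L$ so large that $h = h_0 + C$ is positive on
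$\Omega$. Note that $C = \Lie_X I$ for $X = \frac12 Cx$. Adding the two lines,
\[
H'_\Sigma(h) + \tfrac12 \langle h, I \rangle = \tfrac{3}{2n} \Tr Q > 0.
\]
Any $\lambda < 1$ sufficiently close to $1$ now works.
\end{proof}

The next lemma is the creasing step.

\begin{lemma} \label{crease}
Let $u \in C^\infty(\R^n)$, and suppose that $(\Omega, h)$ is
$(S + du^2)$-admissible. Then there are a diffeomorphism $\Phi$ of $\R^n$, as
$C^1$-close to the identity as desired, and a smooth vector field $X$, so that
$(\Phi(\Omega), h + \Lie_X I)$ is $S$-admissible.
\end{lemma}
\begin{proof}
We first choose a cutoff $\mu$, a vector field $v$ and a periodic profile $b$.

Let $\omega$ be the gradient of $u|_\Sigma$, so that
$\langle h, du^2 \rangle = h(\omega, \omega)$. Choose a compactly supported
smooth function $\mu : \R^n \rightarrow [0,1]$ so that $\omega$ has no zero on
$\Sigma_0 = \Sigma \cap \supp \mu$, and
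\begin{equation} \label{slack}
H'_\Sigma(h) + \tfrac12 \langle h, S \rangle +
\tfrac12 \mu^2 h(\omega, \omega) > 0 \quad \text{on } \Sigma.
\end{equation}
By the hypothesis, it is enough that $\mu = 1$ at all points of $\Sigma$ where
$|\omega|$ exceeds a small constant.

Let $w$ be a smooth vector field on $\R^n$ that equals $\omega/|\omega|^2$ on
$\Sigma_0$. The hypothesis only involves $u|_\Sigma$. We may therefore alter $u$
away from $\Sigma$ to arrange that $du(\nu) = 2h(w,\nu)/h(w,w)$ on $\Sigma_0$.
Put
\[
v = \mu \big( h(w, \cdot) - \tfrac12 h(w,w) \, du \big), \qquad
B = du \otimes v + v \otimes du.
\]
The choice of $du(\nu)$ makes $v$ tangent to $\Sigma$. Pairing $v$ with $\omega$
then gives
\begin{equation} \label{vu}
|\omega|^2 \, du(v) = \tfrac12 \mu \, h(\omega, \omega)
\quad \text{on } \Sigma.
\end{equation}
Furthermore $h - B \ge 0$ on $\Omega$, because for any vector $\xi$,
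\[
(h - B)(\xi, \xi) = (1 - \mu) \, h(\xi, \xi) +
\mu \, h \big( \xi - du(\xi) w, \, \xi - du(\xi) w \big).
\]

Fix $\eta \in (0, \frac12)$ so small that $h + \eta B > 0$ on $\Omega$, and that
(\ref{slack}) still holds when its last term is multiplied by $1 - 2\eta$. The
tensor $h - sB$ is positive on $\Omega$ for $s = -\eta$ and for $s = 1 - \eta$,
so
\begin{equation} \label{pos}
h - sB > 0 \text{ on } \Omega \quad \text{for all } s \in [-\eta, 1-\eta].
\end{equation}
Mollifying the function $\eta^{-1} 1_{[0,\eta]}$ on $\R/\Z$, we obtain a smooth
function $a$ with $0 \le a \le \eta^{-1}$, $\int_0^1 a = 1$ and
$\eta \int_0^1 a^2 \ge 1 - \eta$. Let $b : \R/\Z \rightarrow \R$ solve
$b'' = a - 1$. Then
\begin{equation} \label{profile}
-\eta \le \eta b'' \le 1 - \eta, \qquad
- \eta \int_0^1 b' b''' = \eta \int_0^1 (b'')^2 \ge 1 - 2\eta.
\end{equation}

We can now write down $\Phi$ and $X$. Extend $\nu$ to a smooth vector field on
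$\R^n$. For small $\epsilon > 0$, put $y = u(x)/\epsilon$ and
\begin{equation} \label{ansatz}
\Phi(x) = x - \epsilon^2 \mu \, b(y) \, \nu, \qquad
X = \Phi_* \big( - \epsilon \eta \, b'(y) \, v +
\epsilon^2 c(x,y) \, \nu \big).
\end{equation}
Here $c$ is a smooth function on $\R^n \times \R/\Z$, independent of $\epsilon$,
which will be specified at the end.

We write $O_*(\epsilon^m)$ for a term whose derivatives of order $j$ are
$O(\epsilon^{m-j})$ on compact sets, for every $j \ge 0$. Thus
$\Phi = \id + O_*(\epsilon^2)$, and $\Phi$ is a diffeomorphism that tends to the
identity in $C^1$ as $\epsilon \rightarrow 0$. Put
$\widetilde\Sigma = \Phi(\Sigma)$ and $\widetilde h = h + \Lie_X I$. In the
formulas below, objects with a tilde are evaluated at $\Phi(x)$, and
$\widetilde\Sigma$ is identified with $\Sigma$ by $\Phi$. We check the three
conditions in (\ref{adm}).

First, $X \circ \Phi = - \epsilon \eta \, b'(y) v + O_*(\epsilon^2)$.
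Differentiating,
\begin{equation} \label{newh}
\widetilde h = h - \eta \, b''(y) B + O(\epsilon).
\end{equation}
By (\ref{pos}) and (\ref{profile}), $\widetilde h > 0$ on $\Phi(\Omega)$ for
small $\epsilon$.

Second, $\widetilde\Sigma$ is the normal graph over $\Sigma$ of
$\psi = - \epsilon^2 \mu \, b(y)$. Its induced metric differs from that of
$\Sigma$ by $O_*(\epsilon^2)$, its normal is
$\widetilde\nu = \nu + O_*(\epsilon)$, and its second fundamental form is
$A - \Hess_\Sigma \psi + O_*(\epsilon)$. Hence
\begin{equation} \label{newA}
\widetilde A = A + \mu \, b''(y) \, du^2 + O_*(\epsilon), \qquad
\widetilde H = H + \mu \, b''(y) |\omega|^2 + O_*(\epsilon).
\end{equation}
As $\mu b'' \ge -1$ and $A - du^2 > S$, we have $\widetilde A > S$ for small
$\epsilon$.

For the third condition, (\ref{var1}), (\ref{newh}) and (\ref{newA}) give
\begin{align}
H'_{\widetilde\Sigma}(h) & = H'_\Sigma(h) + \mu \, b''(y)
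\big( \tfrac12 h(\nu,\nu) |\omega|^2 - h(\omega,\omega) \big) + O(\epsilon),
\label{term1} \\
\tfrac12 \langle \widetilde h, S \rangle & = \tfrac12 \langle h, S \rangle -
\eta \, b''(y) \, S(\omega, v) + O(\epsilon). \label{term2}
\end{align}
The vector $d\Phi(v)$ is tangent to $\widetilde\Sigma$, and
$d\Phi(\nu) = \widetilde\nu + O_*(\epsilon)$. So along $\widetilde\Sigma$, the
normal and tangential parts of $X$ are
\[
\phi = \epsilon^2 c(x,y) + O_*(\epsilon^3), \qquad
X^T = - \epsilon \eta \, b'(y) \, v + O(\epsilon^3).
\]
It follows that
$\triangle_{\widetilde\Sigma} \phi = |\omega|^2 \partial_y^2 c + O(\epsilon)$
and $|\widetilde A|^2 \phi = O(\epsilon^2)$. From (\ref{newA}),
$d\widetilde H = \epsilon^{-1} \mu \, b'''(y) |\omega|^2 du + O(1)$.
Substituting into (\ref{var2}) and using (\ref{vu}),
\begin{equation} \label{term3}
H'_{\widetilde\Sigma}(\Lie_X I) = - |\omega|^2 \partial_y^2 c -
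\tfrac12 \eta \, b'(y) b'''(y) \, \mu^2 h(\omega,\omega) + O(\epsilon).
\end{equation}
The sum of (\ref{term1}), (\ref{term2}) and (\ref{term3}) is
\begin{equation} \label{total}
H'_{\widetilde\Sigma}(\widetilde h) + \tfrac12 \langle \widetilde h, S \rangle
= G(x,y) - |\omega|^2 \partial_y^2 c + O(\epsilon),
\end{equation}
where
\[
G(x,y) = H'_\Sigma(h) + \tfrac12 \langle h, S \rangle + b''(y) P(x) -
\tfrac12 \eta \, b'(y) b'''(y) \, \mu^2 h(\omega,\omega)
\]
and $P$ is a smooth function on $\Sigma$ supported in $\Sigma_0$. As a function
on $\Sigma \times \R/\Z$, $G$ depends on neither $c$ nor $\epsilon$. Since $b''$
has mean zero, (\ref{profile}) and the choice of $\eta$ give
\[
\overline G(x) := \int_0^1 G(x,y) \, dy \ \ge \
H'_\Sigma(h) + \tfrac12 \langle h, S \rangle +
\tfrac12 (1 - 2\eta) \mu^2 h(\omega,\omega) \ > \ 0.
\]

The difference $G - \overline G$ has mean zero in $y$, and it vanishes unless
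$x$ lies in the compact set $\Sigma_0$, on which $\omega \neq 0$. Integrating
twice in $y$, we obtain a smooth function $c$ on $\Sigma \times \R/\Z$ with
$|\omega|^2 \partial_y^2 c = G - \overline G$. Extend it smoothly to
$\R^n \times \R/\Z$. With this choice, (\ref{total}) equals
$\overline G + O(\epsilon)$, which is positive for small $\epsilon$.
\end{proof}

\begin{corollary} \label{linear}
For $h_0$ as in Lemma \ref{ball}, there are a smooth strictly convex closed ball
$\Omega \subset \R^n$ with $0$ in its interior, and a smooth vector field $X$,
so that $h = h_0 + \Lie_X I$ satisfies $h > 0$ on $\Omega$ and
$H'_\Sigma(h) > 0$ on $\Sigma = \partial \Omega$.
\end{corollary}
\begin{proof}
We have $\lambda I = \sum_{j=1}^n du_j^2$ with $u_j = \sqrt{\lambda} \, x_j$.
Starting from Lemma \ref{ball}, apply Lemma \ref{crease} to $u_1, \ldots, u_n$
in turn, keeping $0$ in the interior of the domain. The result is a
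$0$-admissible pair. Its domain is diffeomorphic to a ball and has $A > 0$, so
it is strictly convex.
\end{proof}

We now prove Theorem \ref{main}. Identify $T_zZ$ isometrically with $\R^n$. For
small $r > 0$, put $E_r(x) = \exp_z(rx)$ and $g_r = r^{-2} E_r^* g_Z$. The
expansion of the metric in normal coordinates says that
\[
g_r = I + r^2 q + O(r^3)
\]
in $C^2$ on compact sets, where $q$ is homogeneous quadratic, $q(x, \cdot) = 0$
and $\Tr q = - \frac13 \Ric_z(x,x)$. Define $\overline E_r$, $\overline g_r$ and
$\overline q$ in the same way at a point of the model space of curvature $K$.
Then $h_0 = q - \overline q$ satisfies the hypotheses of Lemma \ref{ball}, with
\[
Q = \tfrac13 \big( (n-1) K I - \Ric_z \big), \qquad
\Tr Q = \tfrac13 \big( n(n-1)K - R_z \big) > 0.
\]
Fix $\Omega$, $X$ and $h$ as in Corollary \ref{linear}, and put
$\Psi_r(x) = x + r^2 X(x)$. As
$\Psi_r^* g_r = I + r^2 (q + \Lie_X I) + O(r^3)$, we have
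\begin{equation} \label{compare}
\Psi_r^* g_r - \overline g_r = r^2 h + O(r^3), \qquad
H_{\Psi_r^* g_r} - H_{\overline g_r} = r^2 H'_\Sigma(h) + O(r^3)
\end{equation}
on $\Omega$ and $\Sigma$, respectively. Both expressions are positive for small
$r$. Put
\[
N = E_r(\Psi_r(\Omega)), \qquad M = \overline E_r(\Omega).
\]
For small $r$ these are embedded balls, and $z \in N \subset U$. Since
$\overline g_r \rightarrow I$ in $C^2$, the ball $M$ is strictly convex. We fix
such an $r$ and identify both $N$ and $M$ with $\Omega$. By (\ref{compare}),
their metrics satisfy $g_N > g_M$, and $H_{\partial N} > H_{\partial M}$. Thus
the identity map has properties (1)--(3).

It remains to adjust this map in a collar so as to obtain (4). Let $t$ be the
$g_N$-distance to $\Sigma$, and define $f_1$ near $\Sigma$ by
\[
f_1 \big( \exp^{g_N}_p(t \nu_{\partial N}) \big) =
\exp^{g_M}_p \big( \tfrac12 t \nu_{\partial M} \big).
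\]
At $p \in \Sigma$, the differential $(df_1)_p$ is the identity on $T_p\Sigma$
and sends $\nu_{\partial N}$ to $\frac12 \nu_{\partial M}$. So it has norm less
than one as a map from $g_N$ to $g_M$. Every convex combination of $(df_1)_p$
and $\id$ therefore has norm less than one. It is also invertible, since it
fixes $T_p\Sigma$ and sends inward vectors to inward vectors.

Given a small $\gamma > 0$, choose a smooth $\zeta : [0, \infty) \rightarrow
[0,1]$ that equals $1$ near $0$, vanishes on $[\gamma, \infty)$, and satisfies
$|t \zeta'(t)| \le \gamma$. A slowly varying function of $\log t$ will do. Using
the convexity of $\Omega \subset \R^n$, define $f : \Omega \rightarrow \Omega$
by
\[
f(x) = \zeta(t) f_1(x) + (1 - \zeta(t)) \, x.
\]
Suppose that $t(x) \le \gamma$, and let $p$ be the closest point of $\Sigma$ to
$x$. Since $f_1(x) - x = O(t)$, we have $f(x) = p + O(\gamma)$ and
\[
df_x = \zeta(t) (df_1)_p + (1 - \zeta(t)) \id + O(\gamma).
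\]
By compactness, for small $\gamma$ the map $f$ is a local diffeomorphism with
$\max |df| < 1$. It fixes $\Sigma$ pointwise and preserves the interior of
$\Omega$, so it is a covering of a ball, and hence a diffeomorphism. The
boundary map is unchanged, so (3) still holds. Finally, $f = f_1$ near $\Sigma$,
which is (4) with $\delta = \frac12$. This proves Theorem \ref{main}.

\begin{remark}
The domain $\Omega$ can be taken arbitrarily $C^1$-close to the unit ball. So
after rescaling, $N$ and $M$ can both be taken almost round in the $C^1$ sense,
whatever the curvature tensor at $z$ may be.
\end{remark}

\section{Proof of Theorem \ref{flow}}

We may assume that $M$ is connected and $n \ge 2$. Fix $f \in C^\infty(M)$. For
$t \in (0,T]$, let $F$ be the solution of
\begin{equation} \label{back}
\partial_\tau F = - \triangle_{g(\tau)} F \quad \text{on } M \times (0,t],
\qquad F(\cdot, t) = f.
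\end{equation}
The maximum principle gives $|F| \le \max |f|$.

\begin{lemma} \label{holder}
There is a constant $C_f$ so that
$\| F(\cdot, s) - f \|_\infty \le C_f \sqrt{t-s}$ whenever $0 < s < t \le T$.
\end{lemma}
\begin{proof}
Since $\partial_\tau g \le 2 \kappa g$, the Lipschitz constant of $f$ for $g(t)$
is at most $\Lambda = e^{\kappa T} \max |\nabla f|_{g(T)}$. Fix $p \in M$ and
put $\rho(x, \tau) = d_{g(\tau)}(x,p)$. Differentiating the length of a fixed
minimizing geodesic gives $\partial_\tau \rho^2 \le 2 \kappa \rho^2$. Laplacian
comparison and the inequality $r \coth r \le 1 + r^2/3$ give
$\triangle \rho^2 \le 2n + \kappa \rho^2$. Both inequalities hold everywhere in
the sense of upper barriers, which suffices for the maximum principle
\cite{Calabi}. Consequently,
\[
W = e^{3\kappa(t - \tau)} \big( \rho^2 + 2n(t - \tau) \big)
\quad \text{satisfies} \quad (\partial_\tau + \triangle) W \le 0.
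\]
For any $\sigma > 0$, at time $\tau = t$ we have
\[
|F - f(p)| \le \Lambda \rho \le \tfrac12 \Lambda (\sigma + W/\sigma).
\]
By the maximum principle, the inequality between the outer terms persists for
all $\tau \in (0,t]$. Evaluate it at $(p,s)$, with $\sigma^2 = W(p,s)$, to get
$|F(p,s) - f(p)| \le \Lambda e^{3 \kappa T/2} \sqrt{2n(t-s)}$.
\end{proof}

Put $m_\tau = R_{g(\tau)} \dvol_{g(\tau)}$ and
$\beta(t) = \int_0^t \int_M \left| R^2 - 2|\Ric|^2 \right| \dvol_{g(\tau)} \,
d\tau$. By hypothesis, $\beta(t) \rightarrow 0$ as $t \rightarrow 0$. From
$\partial_\tau R = \triangle R + 2 |\Ric|^2$ and
$\partial_\tau \dvol = - R \dvol$, integration by parts gives
\begin{equation} \label{evol}
\frac{d}{d\tau} \int_M F \, dm_\tau =
- \int_M F \left( R^2 - 2 |\Ric|^2 \right) \dvol_{g(\tau)}.
\end{equation}
The case $F = 1$ shows that $m_\tau(M)$ is bounded on $(0,T]$. Then so is
$\vol(M, g(\tau))$, whose derivative is $- m_\tau(M)$. As
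$|R| \le R + 2n\kappa$, the total variation of $m_\tau$ is bounded by a constant
$C_0$.

Integrating (\ref{evol}) from $s$ to $t$ and using Lemma \ref{holder},
\[
\left| \int_M f \, dm_t - \int_M f \, dm_s \right| \le
\beta(t) \max |f| + C_0 C_f \sqrt{t}
\qquad \text{for } 0 < s < t.
\]
Hence $\int_M f \, dm_t$ converges as $t \rightarrow 0$, for every smooth $f$.
The bound on total variation extends this to all $f \in C(M)$, and the limit is
a bounded linear functional on $C(M)$, that is, a finite signed measure. This
proves Theorem \ref{flow}.

\end{document}
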